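\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\vt}{\vartheta}

\begin{document}

\title{A short proof of well-posedness for a diffuse-interface model
with thermo-induced Marangoni effect}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of H.~Wu's theorems on a Navier--Stokes--Allen--Cahn
system whose surface tension, viscosity and thermal diffusivity vary with the
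temperature. They provide unique local strong solutions in dimensions two and
three and, under an explicit bound on the initial temperature, global weak
solutions and unique global strong solutions in dimension two. We write the
system as one evolution equation and prove one higher-order inequality, which
serves for both the local and the global theory. Only constant-coefficient
elliptic regularity is used. The uniform bounds and the decay are obtained
without Wu's second restriction on the temperature.
\end{abstract}

\section{Introduction}

Surface tension depends on temperature. A temperature gradient along the
interface between two fluids therefore produces a tangential stress that sets
them in motion. This is the thermo-induced Marangoni effect. In a
diffuse-interface description, the two fluids correspond to the values $\pm1$
of a phase function $\phi$, and the stress is spread over the layer where
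$\phi$ changes sign.

We take the model in the form studied by Wu \cite{Wu}. Let
$\Omega\subset\mathbb R^n$, $n=2,3$, be a bounded domain with smooth boundary
$\Gamma$. The velocity $\bu$, the pressure $P$, the phase function $\phi$ and
the relative temperature $\theta$ satisfy
\begin{align}
&\bu_t+\bu\cdot\nabla\bu-\nabla\cdot(2\mu(\theta)\D\bu)+\nabla P
 =-\nabla\cdot(\lambda(\theta)\nabla\phi\otimes\nabla\phi)+\theta\bg,
 \qquad \nabla\cdot\bu=0,\label{eu}\\
&\phi_t+\bu\cdot\nabla\phi=\gamma(\Delta\phi-W'(\phi)),\label{ephi}\\
&\theta_t+\bu\cdot\nabla\theta=\nabla\cdot(\kappa(\theta)\nabla\theta),
 \label{eth}\\
&(\bu,\phi,\theta)|_\Gamma=(\mathbf 0,\phi_b(x),0),\qquad
 (\bu,\phi,\theta)|_{t=0}=(\bu_0,\phi_0,\theta_0).\label{data}
\end{align}
Here $\D\bu=\frac12(\nabla\bu+\nabla^T\bu)$, the vector $\bg$ is constant, and
\[
W(s)=\frac{(s^2-1)^2}{4\varepsilon^2},\qquad \lambda(s)=\lambda_0(a-bs),\qquad
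\mu,\kappa\in C^2(\mathbb R),\quad \mu,\kappa>0,
\]
with constants $\gamma,\varepsilon,\lambda_0,a>0$ and $b\ne0$. The isotropic
capillary stress and the constant part of the buoyancy force in \cite{Wu}
contribute only gradients, which we have included in $P$.

Wu and Xu \cite{WX} treated constant $\mu$ and $\kappa$. For the general
problem, Wu \cite{Wu} proved local strong well-posedness, and obtained global
weak and strong solutions when $n=2$ and $\|\theta_0\|_{L^\infty}$ lies below
an explicit threshold. His work builds on that of Lorca and Boldrini \cite{LB}
and of Sun and Zhang \cite{SZ} on the Boussinesq system. Later papers deal with
other models, in which the interface thickness depends on the temperature
\cite{LP} or \eqref{ephi} is replaced by a Cahn--Hilliard equation
\cite{C,CW}. We know of no other proof of Wu's theorems.

The main difficulty lies in the higher-order estimates. In \cite{Wu}, the local
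theory rests on a time-differentiated heat equation and a continuity argument
for $\theta-\theta_0$. The global theory needs a second set of higher-order
estimates, a parabolic H\"older estimate for $\theta$, and regularity theory
for the Stokes problem with variable viscosity. Solutions are constructed by
two semi-Galerkin schemes, each solved with Schauder's fixed point theorem. Our
proof uses none of these steps. It is based on three observations.
\begin{enumerate}
\item After a change of unknowns, the system is one evolution equation in
$L^2\times H^1_0\times H^1_0$, which can be tested with one
constant-coefficient operator. All lower-order terms then obey a single
pointwise bound in terms of the velocity and the gradients of the two scalars.
\item The Stokes pressure satisfies the same $L^4$ interpolation inequality as
$\nabla\bu$, so the variable viscosity only adds further terms of this kind.
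The resulting inequality holds for ordinary Galerkin approximations, and in
$2D$ it closes as soon as the energy is controlled.
\item The inequality needs only $\phi_b\in H^{3/2}(\Gamma)$. Weak solutions can
thus be obtained by smoothing the initial data, with no second scheme.
\end{enumerate}

Several ingredients come from earlier work. Truncating the coefficients, and
moving a derivative from the Stokes pressure onto the viscosity, are devices of
\cite{LB,Wu}. The Kirchhoff transformation is used in \cite{SZ,Wu}. The energy
argument follows \cite{WX,Wu} and relies on the cancellation of Lin and Liu
\cite{LL}; the vanishing of $\Delta\phi-W'(\phi)$ on $\Gamma$ is also exploited
in \cite{LL,Wu}. For $n=2$, the pressure inequality is due to Gal, Giorgini,
Grasselli and Poiatti \cite[Section 3]{GGGP}, who sharpened
\cite[Lemma B.2]{GMT}. We prove it for $n=2,3$, using duality and a trace
inequality as they do. For the Boussinesq system on $\mathbb R^2$, He and Liao
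\cite{HL} control higher norms through the space-time $L^4$ norm of
$(\bu,\nabla\theta)$, and our $2D$ estimate works by the same mechanism.

Section 2 fixes the notation and states the theorems. Section 3 contains the
higher-order inequality and the local theory, and Section 4 the global theory
in $2D$.

\section{Preliminaries and Main Results}

\subsection{Functional setup and notations}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of
$L^2(\Omega)$, for scalars, vectors and matrices alike. Let $\bH$ and $\bV$ be
the closures in $L^2$ and $H^1$ of the divergence-free fields in
$C_0^\infty(\Omega)$, and put $H^2_D=H^2\cap H^1_0$. The Stokes operator is
\[
S\bu=-\Delta\bu+\nabla\pi\in\bH,\qquad \bu\in H^2\cap\bV,\quad
\pi\in H^1,\quad \textstyle\int_\Omega\pi\,dx=0 .
\]
The positive constants $c,C$ may change from line to line. We use the
following classical facts; see \cite{G,N,Si,T}.

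\emph{Embeddings.} For $1\le p<n$ the trace maps $W^{1,p}(\Omega)$ boundedly
into $L^{p(n-1)/(n-p)}(\Gamma)$. Moreover,
\begin{align}
&\|z\|_{L^p}\le C\|z\|^{1-\alpha}\|z\|_{H^1}^{\alpha},
 &&2\le p\le6,\quad \alpha=\tfrac n2-\tfrac np,\label{GN}\\
&\|z\|_{L^\infty}\le C\|\nabla z\|_{L^4}, &&z|_\Gamma=0,\label{Mo}\\
&\|\nabla z\|_{L^4}^2\le c_1\|z\|_{H^2}\|z\|_{L^\infty},\quad
 \|z\|_{L^\infty}^2\le C\|z\|\|z\|_{H^2}, &&n=2.\label{Ag}
\end{align}

\emph{Elliptic regularity.} We have $\|\bu\|_{H^2}\le C\|S\bu\|$, and
$\|\nabla q\|_{W^{1,4/3}}\le C\|\Delta q\|_{L^{4/3}}$ if the normal derivative
$\partial_\nu q$ vanishes on $\Gamma$. For $k=0,1$, the map
$z\mapsto(\Delta z,z|_\Gamma)$ is an isomorphism of $H^{k+2}$ onto
$H^k\times H^{k+3/2}(\Gamma)$. In particular,
\begin{equation}\label{ell}
\|z\|_{H^2}\le c_2\big(\|\Delta z\|+\|z\|+\|z\|_{H^{3/2}(\Gamma)}\big).
\end{equation}

\emph{Aubin--Lions lemma.} If $B_2\subset B_1\subset B_0$ are Banach spaces and
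the first embedding is compact, then $L^2(0,T;B_2)\cap H^1(0,T;B_0)$ is
compactly embedded in $L^2(0,T;B_1)$.

Finally, for $\bu\in\bV$ and $z\in H^2$, integration by parts gives
\begin{equation}\label{ibp}
2\|\D\bu\|^2=\|\nabla\bu\|^2,\qquad
(\bu\cdot\nabla z,\Delta z)=-(\nabla z\otimes\nabla z,\nabla\bu).
\end{equation}

\subsection{Main results}

The notions of solution are those of \cite{Wu}. A solution is \emph{global} if
it is a solution on $[0,T]$ for every $T>0$.

\begin{definition}[Weak solutions]\label{dweak}
Let $n=2$. A weak solution on $[0,T]$ is a triple with
\begin{align*}
&\bu\in L^\infty(0,T;\bH)\cap L^2(0,T;\bV)\cap H^1(0,T;\bV'),\\
&\phi,\theta\in L^\infty(0,T;H^1\cap L^\infty)\cap L^2(0,T;H^2)\cap H^1(0,T;L^2)
\end{align*}
that satisfies \eqref{ephi} and \eqref{eth} a.e., the conditions \eqref{data},
and, for a.e.\ $t$,
\begin{equation}\label{wu}
\langle\bu_t,\bv\rangle+\big(2\mu(\theta)\D\bu-\bu\otimes\bu
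-\lambda(\theta)\nabla\phi\otimes\nabla\phi,\nabla\bv\big)=(\theta\bg,\bv),
\qquad\forall\,\bv\in\bV.
\end{equation}
\end{definition}

\begin{definition}[Strong solutions]\label{dstrong}
Let $n=2,3$. A strong solution on $[0,T]$ is a triple with
\begin{align*}
&\bu\in L^\infty(0,T;\bV)\cap L^2(0,T;H^2)\cap H^1(0,T;\bH),\\
&\phi,\theta\in L^\infty(0,T;H^2)\cap L^2(0,T;H^3),\qquad
 \phi_t,\theta_t\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1_0)
\end{align*}
that satisfies \eqref{eu}--\eqref{eth} a.e., for some $P$, and the conditions
\eqref{data}.
\end{definition}

In all that follows we assume
\[
\phi_0|_\Gamma=\phi_b,\qquad |\phi_0|\le1\ \text{ in }\Omega,\qquad
|\phi_b|\le1\ \text{ on }\Gamma.
\]
For $n=2$, let $\Theta$ be the positive solution of
\begin{equation}\label{Theta}
\lambda_0(c_1c_2b\,\Theta)^2=a\gamma\min_{|s|\le\Theta}\mu(s).
\end{equation}
It exists and is unique, because the left side increases from $0$ to $\infty$
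while the right side is positive, continuous and nonincreasing.

\medskip
(A) \emph{Local strong solutions.}

\begin{theorem}\label{A}
Let $n=2,3$, $(\bu_0,\phi_0,\theta_0)\in\bV\times H^2\times H^2_D$ and
$\phi_b\in H^{5/2}(\Gamma)$. Then \eqref{eu}--\eqref{data} has exactly one
strong solution on $[0,T^*]$, where $T^*>0$ depends only on $\|\bu_0\|_{\bV}$,
$\|\phi_0\|_{H^2}$, $\|\theta_0\|_{H^2}$, $\Omega$ and the coefficients.
\end{theorem}

(B) \emph{Global weak solutions in $2D$.}

\begin{theorem}\label{B}
Let $n=2$, $(\bu_0,\phi_0,\theta_0)\in\bH\times H^1\times H^1_0$,
$\phi_b\in H^{3/2}(\Gamma)$ and $\|\theta_0\|_{L^\infty}\le\Theta$. Then
\eqref{eu}--\eqref{data} has a global weak solution that is bounded in
$\bH\times(H^1\cap L^\infty)\times(H^1_0\cap L^\infty)$ for $t\ge0$.
\end{theorem}

(C) \emph{Global strong solutions in $2D$.}

\begin{theorem}\label{Cc}
Let $n=2$, let the data be as in Theorem \ref{A}, and let
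$\|\theta_0\|_{L^\infty}\le\Theta$. Then \eqref{eu}--\eqref{data} has a global
strong solution, unique on every $[0,T]$. It is bounded in
$\bV\times H^2\times H^2$ for $t\ge0$, and
\[
\|\bu(t)\|_{\bV}+\|\Delta\phi(t)-W'(\phi(t))\|+\|\theta(t)\|_{H^2}\to0
\qquad\text{as }t\to\infty.
\]
\end{theorem}

\begin{remark}\rm
These statements contain Theorems 2.1--2.3 of \cite{Wu}. There, global
existence is proved for $\|\theta_0\|_{L^\infty}\le\Theta_1$, where $\Theta_1$
solves \eqref{Theta} with an extra factor $8$ on the left. The uniform bounds
and the decay are proved for $\|\theta_0\|_{L^\infty}\le\Theta_2$, where
$\Theta_2\le\Theta_1$ also depends on $\kappa$. Thus
$\Theta_2\le\Theta_1<\Theta$.
\end{remark}

\section{Local Well-posedness}

Let $n=2,3$ and $(\bu_0,\phi_0,\theta_0)\in\bV\times H^2\times H^2_D$, and fix
$M\ge\|\theta_0\|_{L^\infty}$. In this section $c$ and $C$ depend only on
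$\Omega$, the coefficients, $M$ and $\|\phi_0\|_{H^2}$. The hypothesis
$\phi_b\in H^{5/2}(\Gamma)$ is not imposed until after Proposition \ref{loc}.

\subsection{Preliminaries}

\subsubsection{Truncation and maximum principle}

Choose a smooth nondecreasing function $\tau$ such that $\tau(s)=s$ for
$|s|\le M+1$ and $\tau'$ has compact support. The \emph{truncated problem} has
$\mu\circ\tau$, $\kappa\circ\tau$, $\lambda\circ\tau$ and $f=W'\circ\tau$ in
place of $\mu$, $\kappa$, $\lambda$ and $W'$.

\begin{lemma}\label{max}
Let $\bu\in L^\infty(0,T;\bV)$ and
$\phi,\theta\in L^\infty(0,T;H^2)\cap H^1(0,T;L^2)$ satisfy
\eqref{ephi}--\eqref{data}, with the original or the truncated coefficients.
Then $|\phi|\le1$ and $|\theta|\le M$.
\end{lemma}

\begin{proof}
Test \eqref{ephi} with $\pm(\pm\phi-1)_+$ and \eqref{eth} with
$\pm(\pm\theta-M)_+$. These functions vanish on $\Gamma$ and at $t=0$. The
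convective terms integrate to zero. The diffusion terms are dissipative, and so
is the reaction term, since $sW'(s)\ge0$ and $sf(s)\ge0$ for $|s|\ge1$. Hence
the $L^2$ norms of the four functions do not increase.
\end{proof}

The two problems therefore have the same solutions in this class. From now on
we work with the truncated coefficients and keep the letters
$\mu,\kappa,\lambda$ for them.

\subsubsection{Variable transformation}

Put $\vt=K(\theta)$, where $K(s)=\int_0^s\kappa$. Then \eqref{eth} becomes
\begin{equation}\label{evt}
\vt_t+\bu\cdot\nabla\vt=\kappa(\theta)\Delta\vt .
\end{equation}
Both $k=K$ and $k=K^{-1}$ vanish at $0$ and have bounded continuous derivatives
of orders one to three, so that
\begin{equation}\label{chain}
\begin{gathered}
|\nabla^2k(z)|\le C(|\nabla^2z|+|\nabla z|^2),\qquad
|\nabla\partial_tk(z)|\le C(|\nabla z_t|+|z_t||\nabla z|),\\
|\nabla^3k(z)|\le C(|\nabla^3z|+|\nabla z||\nabla^2z|+|\nabla z|^3).
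\end{gathered}
\end{equation}
By \eqref{GN}, $\theta$ has the regularity required in Definition \ref{dweak},
or in Definition \ref{dstrong}, exactly when $\vt$ has it. We abbreviate
$\mu(\theta),\kappa(\theta),\lambda(\theta)$ to $\mu,\kappa,\lambda$. They are
bounded Lipschitz functions of $\vt$, and $\mu,\kappa\ge c$.

Next, put $\psi=\phi-\phi_*$, where
\[
\Delta\phi_*=f(\phi_0),\qquad \phi_*|_\Gamma=\phi_b .
\]
Then $\|\phi_*\|_{H^2}\le C$. This lifting is chosen so that, whenever
$\psi\in H^2_D$,
\begin{equation}\label{w}
w:=\Delta\phi-f(\phi)=\Delta\psi+G,\qquad\text{with}\quad
G:=f(\phi_0)-f(\phi)\in H^1_0 .
\end{equation}

Our unknown is $U=(\bu,\psi,\vt)$. With it we always associate
\[
\phi=\phi_*+\psi,\qquad \theta=K^{-1}(\vt),\qquad Z=(\bu,\nabla\phi,\nabla\vt).
\]
Let $AU=(S\bu,-\Delta\psi,-\Delta\vt)$, and consider the Hilbert spaces
\begin{align*}
X_0&=\bH\times H^1_0\times H^1_0,
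 &\|U\|_0^2&=\|\bu\|^2+\|\nabla\psi\|^2+\|\nabla\vt\|^2,\\
X_1&=\bV\times H^2_D\times H^2_D,
 &\|U\|_1^2&=\|\nabla\bu\|^2+\|\Delta\psi\|^2+\|\Delta\vt\|^2,\\
X_2&=\{U\in X_1:\ \bu\in H^2,\ \Delta\psi,\Delta\vt\in H^1_0\},
 &\|U\|_2^2&=\|AU\|_0^2 .
\end{align*}
The norm of $X_k$ is equivalent to that of $H^k\times H^{k+1}\times H^{k+1}$.
The operator $A$ is positive and self-adjoint in $X_0$, with compact inverse,
$D(A)=X_2$ and $D(A^{1/2})=X_1$. Expansion in its eigenvectors shows that every
element of
\[
\mathcal X_T=L^2(0,T;X_2)\cap H^1(0,T;X_0)
\]
lies in $C([0,T];X_1)$, and that $\|U\|_1^2$ is absolutely continuous with
derivative $2(U_t,AU)_0$.

We regard $X_0$ as a subspace of $X_1'$ by means of $(\cdot,\cdot)_0$. Define
$F:X_1\to X_1'$ by setting, for $\Xi=(\bv,\eta,\zeta)\in X_1$,
\begin{equation}\label{F}
\begin{split}
\langle F(U),\Xi\rangle={}&(2\mu\D\bu-\bu\otimes\bu
 -\lambda\nabla\phi\otimes\nabla\phi,\nabla\bv)-(\theta\bg,\bv)\\
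&+(\gamma w-\bu\cdot\nabla\phi,\Delta\eta)
 +(\kappa\Delta\vt-\bu\cdot\nabla\vt,\Delta\zeta).
\end{split}
\end{equation}
We have $(U_t,\Xi)_0=(\bu_t,\bv)-(\psi_t,\Delta\eta)-(\vt_t,\Delta\zeta)$, and
$\Delta$ maps $H^2_D$ onto $L^2$. Hence, for
$U\in L^\infty(0,T;X_1)\cap H^1(0,T;X_0)$, the truncated equations \eqref{wu},
\eqref{ephi} and \eqref{evt} together are equivalent to
\begin{equation}\label{abs}
U_t+F(U)=0 .
\end{equation}

\subsubsection{The Stokes pressure}

\begin{lemma}\label{press}
If $\bu\in H^2\cap\bV$, then
$\|\pi\|_{L^4}\le C\|\nabla\bu\|^{1-n/4}\|S\bu\|^{n/4}$.
\end{lemma}

\begin{proof}
Let $r=2$ if $n=2$ and $r=8/3$ if $n=3$. The trace maps $W^{1,4/3}(\Omega)$
into $L^{r'}(\Gamma)$, where $r'$ is the conjugate exponent. Given a smooth $h$
of mean zero, solve $\Delta q=h$, $\partial_\nu q=0$. The field $S\bu$ is
orthogonal to $\nabla q$. Also $\Delta u_i=\sum_j\partial_j\omega_{ij}$, where
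$\omega_{ij}=\partial_ju_i-\partial_iu_j$ is antisymmetric, so that
$\sum_{i,j}\omega_{ij}\partial_i\partial_jq=0$. Therefore
\[
(\pi,h)=-(\nabla\pi,\nabla q)=-(\Delta\bu,\nabla q)
=-\sum_{i,j}\int_\Gamma\omega_{ij}\nu_j\,\partial_iq
\le C\|\nabla\bu\|_{L^r(\Gamma)}\|h\|_{L^{4/3}} .
\]
Duality, followed by the $W^{1,1}$ trace inequality for $|\nabla\bu|^r$, gives
\[
\|\pi\|_{L^4}^r\le C\|\nabla\bu\|_{L^r(\Gamma)}^r
\le C\|\nabla\bu\|_{L^{2r-2}}^{r-1}\|S\bu\| .
\]
For $n=2$ this is the claim. For $n=3$, insert the bound
$\|\nabla\bu\|_{L^{10/3}}^{5/3}\le C\|\nabla\bu\|^{2/3}\|S\bu\|$ from
\eqref{GN}.
\end{proof}

\subsection{\emph{A priori} estimates}

The next lemma is the only higher-order estimate that we need. Set
\[
Y=1+\|U\|_1^2,\qquad
Q=\begin{cases}(1+\|U\|_0^2)\,Y^2,&n=2,\\ Y^5,&n=3.\end{cases}
\]

\begin{lemma}\label{main}
If $U\in X_2$, then $F(U)\in X_0$ and
\[
(F(U),AU)_0\ge c\big(\|U\|_2^2+\|F(U)\|_0^2\big)-CQ .
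\]
\end{lemma}

\begin{proof}
\textbf{Step 1. The principal part.} Since $\bu|_\Gamma=\mathbf0$, it follows
from \eqref{w} that the factors of $\Delta\eta$ and $\Delta\zeta$ in \eqref{F}
belong to $H^1_0$. We may thus integrate by parts without boundary terms. In
the first line of \eqref{F} we use
\begin{align*}
-\nabla\cdot(2\mu\D\bu)&=\mu S\bu+\pi\nabla\mu-2\D\bu\,\nabla\mu-\nabla(\mu\pi),\\
\nabla\cdot(\lambda\nabla\phi\otimes\nabla\phi)
&=\lambda\Delta\phi\nabla\phi+(\nabla\lambda\cdot\nabla\phi)\nabla\phi
 -\tfrac12|\nabla\phi|^2\nabla\lambda+\nabla\big(\tfrac12\lambda|\nabla\phi|^2\big),
\end{align*}
where the last term of each identity is orthogonal to $\bv$. The result is
\begin{equation}\label{split}
\langle F(U),\Xi\rangle=(\mu S\bu+R_1,\bv)+(-\gamma\nabla\Delta\psi+R_2,\nabla\eta)
+(-\kappa\nabla\Delta\vt+R_3,\nabla\zeta),
\end{equation}
with
\begin{align*}
R_1&=\pi\nabla\mu-2\D\bu\,\nabla\mu+\bu\cdot\nabla\bu+\lambda\Delta\phi\nabla\phi
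 +(\nabla\lambda\cdot\nabla\phi)\nabla\phi-\tfrac12|\nabla\phi|^2\nabla\lambda
 -\theta\bg,\\
R_2&=\nabla(\bu\cdot\nabla\phi)-\gamma\nabla G,\qquad
R_3=\nabla(\bu\cdot\nabla\vt)-\Delta\vt\,\nabla\kappa .
\end{align*}
We claim that $R=(R_1,R_2,R_3)$ satisfies
\begin{equation}\label{R}
\|R\|^2\le\delta\|U\|_2^2+C_\delta Q,\qquad\forall\,\delta>0 .
\end{equation}
Granting this, \eqref{split} extends to all $\Xi\in X_0$, in particular to
$\Xi=AU$. It gives
\[
\|F(U)\|_0\le C\|U\|_2+\|R\|,\qquad (F(U),AU)_0\ge c\|U\|_2^2-\|R\|\|U\|_2 .
\]
Hence $(F(U),AU)_0\ge c(\|U\|_2^2+\|F(U)\|_0^2)-C\|R\|^2$, and the lemma
follows by taking $\delta$ small.

\textbf{Step 2. The remainder.} Let
$B=|\pi|+|\nabla\bu|+|\nabla^2\psi|+|\nabla^2\vt|$ and $N=1+\|Z\|_{L^4}$. By
\eqref{GN} and Lemma \ref{press},
\[
\|B\|_{L^4}\le C\|U\|_1^{1-n/4}\|U\|_2^{n/4}.
\]
Since $|\nabla\mu|+|\nabla\kappa|+|\nabla\lambda|\le C|Z|$ and
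$|\Delta\phi_*|\le C$, we have pointwise
\[
|R|\le C\big(|Z|B+|Z|^3\big)
 +C\big(|Z|+|\vt|+|\nabla\phi_0|+|\bu||\nabla^2\phi_*|\big).
\]
Now use H\"older's inequality, the bound
$\|\bu\|_{L^\infty}\le C\|B\|_{L^4}$ from \eqref{Mo}, and then Young's
inequality with exponents $4/n$ and $4/(4-n)$:
\[
\|R\|^2\le CN^2\big(1+\|B\|_{L^4}^2\big)+C\|Z\|_{L^6}^6
\le\delta\|U\|_2^2+C_\delta N^{8/(4-n)}Y+C\|Z\|_{L^6}^6 .
\]
Note that $\|Z\|^2\le C(1+\|U\|_0^2)$ and $\|Z\|_{H^1}^2\le CY$. For $n=3$,
\eqref{GN} gives $N^8\le CY^4$ and $\|Z\|_{L^6}^6\le CY^3$. For $n=2$, it gives
$N^4\le C(1+\|U\|_0^2)Y$ and $\|Z\|_{L^6}^6\le C(1+\|U\|_0^2)Y^2$. This proves
\eqref{R}.
\end{proof}

\begin{lemma}\label{diff}
Let $U_1,U_2\in X_1$ have norm at most $\rho$, and let $\bar U=U_1-U_2$. Then
\[
\|F(U_1)-F(U_2)\|_{X_1'}\le C_\rho\|\bar U\|_1,\qquad
\langle F(U_1)-F(U_2),\bar U\rangle\ge-C_\rho\|\bar U\|_0^2 .
\]
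\end{lemma}

\begin{proof}
Bars denote differences, so that
$\bar Z=(\bar\bu,\nabla\bar\psi,\nabla\bar\vt)$. By \eqref{F},
\[
\langle F(U_1)-F(U_2),\Xi\rangle=(2\mu_1\D\bar\bu,\D\bv)
+\gamma(\Delta\bar\psi,\Delta\eta)+(\kappa_1\Delta\bar\vt,\Delta\zeta)+\ell(\Xi),
\]
where $\ell(\Xi)$ pairs $\bv$, $\nabla\bv$, $\Delta\eta$ and $\Delta\zeta$ with
constant multiples of terms of two kinds. The terms of the first kind are
\[
\bar\mu\,\D\bu_2,\qquad\bar\kappa\,\Delta\vt_2,\qquad
\bar\lambda\,\nabla\phi_2\otimes\nabla\phi_2,\qquad\bar\theta\bg,\qquad
f(\phi_1)-f(\phi_2).
\]
Their $L^2$ norms are at most
$C_\rho(\|\bar\vt\|_{L^\infty}+\|\bar\psi\|_{L^\infty})$. The others are the
differences of $\bu\otimes\bu$, $\lambda_1\nabla\phi\otimes\nabla\phi$,
$\bu\cdot\nabla\phi$ and $\bu\cdot\nabla\vt$. They are bounded pointwise by
$C(|Z_1|+|Z_2|)|\bar Z|$. By \eqref{Mo} and \eqref{GN},
\[
|\ell(\Xi)|\le C_\rho\|\bar Z\|_{L^4}\|\Xi\|_1
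\le C_\rho\|\bar U\|_0^{1-n/4}\|\bar U\|_1^{n/4}\|\Xi\|_1 .
\]
This gives the first claim. For $\Xi=\bar U$, the three principal terms add up
to at least $c\|\bar U\|_1^2$ by \eqref{ibp}, and Young's inequality gives the
second claim.
\end{proof}

\subsection{Proof of Theorem \ref{A}}

\begin{proposition}\label{loc}
For every $U_0\in X_1$, equation \eqref{abs} has a solution $U\in\mathcal X_T$
with $U(0)=U_0$, where $T=c(1+\|U_0\|_1^2)^{-4}$. For any $T>0$, there is at
most one solution with this initial value in
$L^\infty(0,T;X_1)\cap H^1(0,T;X_0)$, and every solution in $\mathcal X_T$
satisfies
\begin{equation}\label{key}
\frac{dY}{dt}+c\big(\|U\|_2^2+\|U_t\|_0^2\big)\le CQ .
\end{equation}
\end{proposition}

\begin{proof}
Inequality \eqref{key} is Lemma \ref{main}, because $Y'=-2(F(U),AU)_0$. By
Lemma \ref{diff}, the difference of two solutions satisfies
$\frac d{dt}\|\bar U\|_0^2\le C_\rho\|\bar U\|_0^2$, which gives uniqueness.

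For existence, let $\Pi_j$ be the orthogonal projection of $X_0$ onto the span
of the first $j$ eigenvectors of $A$. The ordinary differential equation
\[
U^j_t+\Pi_jF(U^j)=0,\qquad U^j(0)=\Pi_jU_0
\]
has a locally Lipschitz nonlinearity by Lemma \ref{diff}. Since
$\Pi_jAU^j=AU^j$ and $\|U^j_t\|_0\le\|F(U^j)\|_0$, its solution also satisfies
\eqref{key}. In both dimensions $Q\le CY^5$, and
$\|\Pi_jU_0\|_1\le\|U_0\|_1$. Hence $U^j$ exists up to the stated time $T$ and
is bounded in $L^\infty(0,T;X_1)\cap\mathcal X_T$. By the Aubin--Lions lemma, a
subsequence converges to some $U$, weakly in $\mathcal X_T$ and strongly in
$L^2(0,T;X_1)$. Then $U(0)=U_0$, and $F(U^j)\to F(U)$ in $L^2(0,T;X_1')$ by
Lemma \ref{diff}. Testing with each eigenvector and letting $j\to\infty$ gives
\eqref{abs}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Take $M=c_\Omega\|\theta_0\|_{H^2}$, where $c_\Omega$ is the norm of the
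embedding $H^2\subset L^\infty$, and take
\begin{equation}\label{U0}
U_0=(\bu_0,\ \phi_0-\phi_*,\ K(\theta_0)).
\end{equation}
By \eqref{chain}, $\|U_0\|_1$ is bounded in terms of the quantities listed in
the theorem. Proposition \ref{loc} thus gives a solution
$U\in\mathcal X_{T^*}$, with $T^*$ depending only on them.

Every solution $U\in\mathcal X_T$ with initial value \eqref{U0} yields a strong
solution on $[0,T]$. Indeed, the truncation is inactive by Lemma \ref{max}.
Since $\phi_b\in H^{5/2}(\Gamma)$, we have $\phi_*\in H^3$, and so
$\phi\in L^2(0,T;H^3)$. Equations \eqref{ephi} and \eqref{evt} show that
$\phi_t,\vt_t\in L^\infty(0,T;L^2)$, and \eqref{chain} transfers the regularity
of $\vt$ to $\theta$. The terms of the momentum equation other than $\nabla P$
now belong to $L^2(0,T;L^2)$, so \eqref{wu} and the Helmholtz decomposition
provide $P$.

Conversely, by Lemma \ref{max} and \eqref{chain}, every strong solution on
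$[0,T]$ yields a solution of \eqref{abs} in
$L^\infty(0,T;X_1)\cap H^1(0,T;X_0)$. It is therefore unique.
\end{proof}

\section{Global Solutions in $2D$}

From now on $n=2$, $\|\theta_0\|_{L^\infty}\le\Theta$ and $M=\Theta$.

\subsection{\emph{A priori} estimates}

Let the data be as at the beginning of Section 3, so that $\phi_b$ need only
belong to $H^{3/2}(\Gamma)$. Repeated use of Proposition \ref{loc}, with
$\phi_*$ kept fixed, gives a maximal solution of \eqref{abs}, \eqref{U0} on an
interval $[0,T_{\max})$. If $Y$ is bounded there, then $T_{\max}=\infty$. By
Lemma \ref{max}, $|\phi|\le1$ and $|\theta|\le\Theta$, so the coefficients take
their original values. Put
\[
y=\|\nabla\bu\|^2+\|w\|^2+\|\Delta\vt\|^2 .
\]

\begin{proposition}\label{energy}
For $0\le t<T_{\max}$,
\[
\|\bu(t)\|^2+\|\phi(t)\|_{H^1}^2+\|\vt(t)\|_{H^1}^2+\int_0^ty\,ds\le C,
\]
where $C$ depends only on $\Omega$, the coefficients, and upper bounds for
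$\|\bu_0\|$, $\|\phi_0\|_{H^1}$, $\|\theta_0\|_{H^1}$ and
$\|\phi_b\|_{H^{3/2}(\Gamma)}$.
\end{proposition}

\begin{proof}
All constants in this proof have the stated dependence. Let
\[
E=\frac12\|\bu\|^2+a\lambda_0\int_\Omega\Big(\frac12|\nabla\phi|^2+W(\phi)\Big)dx,
\qquad \underline\mu=\min_{|s|\le\Theta}\mu(s).
\]
Take $\bv=\bu$ in \eqref{wu} and test \eqref{ephi} with $-a\lambda_0w$. By
\eqref{ibp} and $(\bu,\nabla W(\phi))=0$,
\[
E'+\underline\mu\|\nabla\bu\|^2+a\lambda_0\gamma\|w\|^2
\le-b\lambda_0(\theta\nabla\phi\otimes\nabla\phi,\nabla\bu)+(\theta\bg,\bu).
\]
Since $|\phi|\le1$, inequalities \eqref{Ag} and \eqref{ell} give
$\|\nabla\phi\|_{L^4}^2\le c_1c_2\|w\|+C$. By \eqref{Theta}, the right side
above is therefore at most
\[
(\underline\mu\,a\lambda_0\gamma)^{1/2}\|w\|\|\nabla\bu\|
+C\|\theta\|_{L^\infty}\|\nabla\bu\| .
\]
As $|\theta|$ and $|\vt|$ are comparable, Young's inequality and \eqref{Ag}
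yield
\begin{equation}\label{e1}
E'+c\big(\|\nabla\bu\|^2+\|w\|^2\big)\le C\|\vt\|_{L^\infty}^2
\le C\|\theta\|\|\Delta\vt\| .
\end{equation}
Next, test \eqref{evt} with $-\Delta\vt$. By \eqref{ibp}, \eqref{Ag} and the
boundedness of $\vt$, the convective term is at most
$\|\nabla\bu\|\|\nabla\vt\|_{L^4}^2\le C\|\nabla\bu\|\|\Delta\vt\|$. Thus
\begin{equation}\label{e2}
\frac d{dt}\|\nabla\vt\|^2+c\|\Delta\vt\|^2\le C\|\nabla\bu\|^2 .
\end{equation}
Finally, testing \eqref{eth} with $\theta$ and using Poincar\'e's inequality
gives $\int_0^t\|\theta\|^2ds\le C$.

Set $I=\int_0^t(\|\nabla\bu\|^2+\|w\|^2)\,ds$ and
$J=\int_0^t\|\Delta\vt\|^2ds$. Integrating \eqref{e1} and \eqref{e2}, we get
\[
E(t)+cI\le C+CJ^{1/2},\qquad \|\nabla\vt(t)\|^2+cJ\le C+CI .
\]
Hence $I\le C(1+I)^{1/2}$. This bounds $I$, and then $J$, $E(t)$ and
$\|\nabla\vt(t)\|$.
\end{proof}

\begin{proposition}\label{global}
We have $T_{\max}=\infty$ and $\sup_{t\ge0}Y(t)<\infty$.
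\end{proposition}

\begin{proof}
Here constants may depend on the data, but not on time. By Proposition
\ref{energy}, $\|U\|_0$ is bounded, and by \eqref{w}, $Y\le C(1+y)$. Therefore
\eqref{key} gives
\[
Y'\le CY^2\le C(1+y)Y .
\]
Since $y$ is integrable on $[0,T_{\max})$, Gronwall's lemma shows that
$Y(t)\le CY(s)$ whenever $0\le t-s\le1$. For $t\le1$ take $s=0$. For $t>1$
integrate over $s\in(t-1,t)$ to get $Y(t)\le C\int_{t-1}^t(1+y)\,ds\le C$.
\end{proof}

\subsection{Global weak solutions}

\begin{proof}[Proof of Theorem \ref{B}]
Let $h\in H^2$ be the harmonic extension of $\phi_b$, and let
$J_j=(1-j^{-1}\Delta)^{-1}$ with zero Dirichlet condition. Choose
$\bu_0^j\in\bV$ converging to $\bu_0$ in $\bH$, and set
\[
\phi_0^j=h+J_j(\phi_0-h)\in H^2,\qquad \theta_0^j=J_j\theta_0\in H^2_D .
\]
These converge to $\phi_0$ and $\theta_0$ in $H^1$. Since
$\phi_0^j-j^{-1}\Delta\phi_0^j=\phi_0$ and $\phi_0^j|_\Gamma=\phi_b$, the
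elliptic maximum principle gives $|\phi_0^j|\le1$. Likewise
$|\theta_0^j|\le\Theta$.

By Proposition \ref{global}, these data generate global solutions of
\eqref{wu}, \eqref{ephi} and \eqref{evt}, with $|\phi^j|\le1$ and
$|\theta^j|\le\Theta$. By Proposition \ref{energy} and \eqref{ell}, the
sequence $(\bu^j,\phi^j,\vt^j)$ is bounded in
\[
L^\infty(0,\infty;\bH\times H^1\times H^1_0)\quad\text{and in}\quad
L^2(0,T;\bV\times H^2\times H^2)\quad\text{for each }T.
\]
By \eqref{GN}, $Z^j$ is bounded in $L^4((0,T)\times\Omega)$. The equations then
bound $(\bu^j_t,\phi^j_t,\vt^j_t)$ in $L^2(0,T;\bV'\times L^2\times L^2)$. By
the Aubin--Lions lemma and a diagonal argument, a subsequence converges weakly
(or weakly-$*$) in all these spaces, while $\phi^j$, $\vt^j$ and $Z^j$ converge
almost everywhere.

The terms $\bu^j\otimes\bu^j$,
$\lambda(\theta^j)\nabla\phi^j\otimes\nabla\phi^j$, $\bu^j\cdot\nabla\phi^j$,
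$\bu^j\cdot\nabla\vt^j$, $W'(\phi^j)$ and $\theta^j\bg$ are bounded in
$L^2((0,T)\times\Omega)$ and converge a.e., hence weakly, to the corresponding
terms for the limit. The terms $\mu(\theta^j)\D\bu^j$ and
$\kappa(\theta^j)\Delta\vt^j$ also converge weakly, since in each of them the
first factor converges boundedly a.e.\ and the second weakly in $L^2$. So the
limit solves \eqref{wu}, \eqref{ephi} and \eqref{evt}. The boundary and initial
values pass to the limit by weak convergence. The limit is continuous in time
with values in $\bV'\times L^2\times L^2$, so it obeys the uniform bounds at
every $t\ge0$. By \eqref{chain}, $\theta=K^{-1}(\vt)$ has the required
regularity and solves \eqref{eth}.
\end{proof}

\subsection{Global strong solutions}

\begin{proof}[Proof of Theorem \ref{Cc}]
The last two paragraphs of the proof of Theorem \ref{A} hold for every $T$ and
every $M\ge\|\theta_0\|_{L^\infty}$. Together with Proposition \ref{global} and
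\eqref{chain}, they give existence, uniqueness and the uniform bound. Moreover,
$\|\theta\|_{H^2}\le C(\|\Delta\vt\|+\|\Delta\vt\|^2)$, so it remains to show
that $y(t)\to0$.

Since $Y$ is bounded, \eqref{key} gives $Y'+c\|U_t\|_0^2\le C$. By \eqref{w},
\[
y-Y=\|G\|^2+2(\Delta\psi,G)-1 .
\]
Let bars denote increments from time $s$ to time $t$. The increment of
$(\Delta\psi,G)$ is
\[
-(\nabla\bar\psi,\nabla G(t))+(\Delta\psi(s),\bar G).
\]
Here $\|G\|_{H^1}$ and $\|\Delta\psi\|$ are bounded, and
$|\bar G|\le C|\bar\psi|$. Thus the increment of $y-Y$ is at most
$C\|\bar U\|_0$ in absolute value. It follows that $y$ is locally absolutely
continuous, with
\[
y'\le Y'+C\|U_t\|_0\le C .
\]
We finish in the usual way (cf.\ \cite[Lemma 6.2.1]{Z}). For $t>\delta>0$, the
last bound implies
\[
y(t)\le\frac1\delta\int_{t-\delta}^ty\,ds+C\delta .
\]
As $y\in L^1(0,\infty)$, we obtain $\limsup_{t\to\infty}y(t)\le C\delta$ for
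every $\delta>0$.
\end{proof}

\section{Conclusion}

The three theorems follow from inequality \eqref{key}, one difference estimate,
the maximum principle and the energy bound. The restriction on $\theta_0$ is
needed at one point only, to absorb the Marangoni term in the derivation of
\eqref{e1}. We do not address whether it can be removed, as it can for the
Cahn--Hilliard model with singular potential \cite{CW}.

\end{document}
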